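\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{axioms}{Physical Axioms}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}

\title{A unique calibrated entropy for general growth laws\\ and every Hanel--Thurner class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calibration of entropy by an informational scale is extended from the coupled stretched exponentials to general convex growth laws. No formula is assumed for the entropy, and the weights that define averages are not assumed to be powers of the density, or even continuous. Four requirements are imposed: uniform states return their degrees of freedom, the entropy of a canonical state depends only on its partition function, canonical states maximize the entropy, and the informational scale is measured correctly. These are proven to determine both the entropy and the weights whenever an explicit index of the growth law is nonnegative. Necessary and sufficient conditions for existence are given, and for a negative index existence is excluded under a mild growth condition. The coupled stretched exponentials have index zero, which makes the coupled entropy unique among all functionals in every dimension. The coupled entropy is shown, however, to miss every Hanel--Thurner class that combines a power with a logarithm. A growth law with a unique calibrated entropy is constructed in each of those classes, and also for factorial, log-normal and iterated-logarithm scaling.
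\end{abstract}

\section*{Introduction}

In a system with heavy-tailed fluctuations, ordinary moments may diverge and the Shannon entropy mixes the width of the distribution with the weight of its tail. For the generalized Pareto distribution with scale $\sigma$ and shape $\kappa$, it equals $1+\ln\sigma+\kappa$. A maximum entropy description \cite{jaynes} that separates the two must make two choices: an entropy function, and a rule for averaging the energy. The question is whether the growth of the number of microstates, $W(N)$, dictates both.

Much is known when one choice is restricted in advance; see \cite{korbelreview} for a review. Hanel and Thurner \cite{ht} classified entropies by two scaling exponents and gave a trace-form representative of each class. Korbel, Hanel and Thurner \cite{kht18} added iterated logarithms. Tempesta and Jensen \cite{tj} obtained an extensive, composable entropy for any $W$, in which a R\'enyi order remains free. For a general Boltzmann factor, Tsallis and Souza \cite{ts}, Naudts \cite{naudts}, and Amari, Ohara and Matsuzoe \cite{aom} built entropies that it maximizes. Their constructions differ from one another \cite{kht19}, because each starts from its own kind of average. Domenikos, Chew and Leong \cite{dcl} give a uniqueness theorem for trace-form entropies under linear constraints.

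Nelson \cite{nelson26,nelson25} proposed to settle the choice by calibration. The unit of measurement is the \emph{informational scale}, the point where the log-log slope of the density is $-1$. The entropy must count degrees of freedom in this unit, and on a canonical state it must reduce to a function of the partition function. His main theorem singles out the coupled entropy \cite{nuk}. The theorem has three restrictions. First, an axiom requires $p=1/W$ to solve $p'+ax^bp^c=0$, which admits only coupled stretched exponentials. Second, the entropy is taken to be an average, and its weight is selected from among the powers of the density. Third, although the result is stated to cover all Hanel--Thurner classes, it does not reach those with $N\sim W^{\tilde c}(\ln W)^d$, $\tilde c>0$, $d\ne0$ (Lemma~\ref{lem:classes} below).

I remove these three restrictions. In place of the differential equation and the assumed form of the entropy, I use two properties that Nelson derives for power Hamiltonians, namely maximization and dependence on the partition function alone, and require them of every Hamiltonian. The contributions are:
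\begin{itemize}
\item In the Results subsection \emph{Measurement of the informational scale}, an index $\Delta$ of the growth law, which vanishes for the coupled stretched exponentials.
\item In the Results subsection \emph{Physical axioms and the theorem for entropy}, an existence and uniqueness theorem in which the entropy and the weights are both unknown. The threshold for existence is $\Delta=0$.
\item In the Results subsection \emph{Properties of the unique entropy}, global maximization with an exact deficit, and uniqueness of the coupled entropy among all functionals.
\item In the Results subsection \emph{Universality}, a calibrated entropy in every Hanel--Thurner class.
\end{itemize}

The first step is to describe a growth law without a differential equation.

\section*{Results}

\subsection*{Preliminaries: Growth laws}

Phase space is the half-line with Lebesgue measure, and a \emph{state} is a probability density on it. A finite distribution is a density that is constant on cells of unit volume. Higher dimensions are treated in Corollary~\ref{cor:coupled}. Fix a stretching parameter $\alpha>0$. Energy is measured from its value at the scale $\sigma$, so the \emph{standard Hamiltonians} are
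\begin{equation}
v_\sigma(x)=\frac{(x/\sigma)^\alpha-1}{\alpha},\qquad \sigma>0 .
\end{equation}

\begin{definition}[Growth law]\label{def:law}
Let $J=(v_-,v_+)$ with $-\infty\le v_-<-1/\alpha$ and $0<v_+\le\infty$. A growth law is a $C^2$ bijection $\Phi:J\to(0,\infty)$, extended by zero to $[v_+,\infty]$, such that
\[
\Phi'<0,\quad \Phi''>0,\quad \Phi(0)=1,\quad \Phi'(0)=-1,\quad \lim_{v\uparrow v_+}\Phi'(v)=0,\quad \int_0^\infty\Phi(v_1(x))\dd x<\infty .
\]
The number of microstates is $W(N)=\Phi(-1/\alpha)/\Phi(v_1(N))$.
\end{definition}

Thus $\Phi$ is the Boltzmann factor $1/W$, written as a function of energy and normalized at $N=1$. The condition $\Phi'(0)=-1$ says that $\sigma$ is an informational scale of the density proportional to $\Phi(v_\sigma)$. The values of $\Phi$ below $-1/\alpha$ continue the law to volumes smaller than one, which occur for continuous states. Call this continuation \emph{power-bounded} if $v_-=-\infty$ and $\Phi(v)=O(|v|^p)$ as $v\to-\infty$ for some $p$.

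The inverse of the growth law is the strictly increasing function
\begin{equation}
\E(V)=\frac1\alpha+\Phi^{-1}\!\left(\frac{W(1)}{V}\right),\quad V>0,\qquad\text{so that}\qquad \E(W(N))=\frac{N^\alpha}{\alpha}.
\end{equation}
Entropies are written as $S=H^\alpha/\alpha$, where $H$ counts degrees of freedom. As with differential entropy, $S$ can be negative for a continuous state.

Nelson's law $W(N)=(1+\kappa N^\alpha/\alpha)^{(\alpha+\kappa)/(\alpha\kappa)}$ is the case
\begin{equation}\label{eq:coupledlaw}
\Phi(v)=(1+kv)_+^{-1/k},\qquad k=\frac{\alpha\kappa}{\alpha+\kappa},
\end{equation}
with $\Phi(v)=e^{-v}$ at $\kappa=0$. It satisfies Definition~\ref{def:law} for $-1<k<\alpha$. This is exactly his domain $\kappa>-\alpha/(\alpha+1)$.

\subsection*{Measurement of the informational scale}

For the law \eqref{eq:coupledlaw}, the weight $\Phi^{1+k}=-\Phi'$ gives $x^\alpha$ the mean $\sigma^\alpha$ \cite{nelson26}. For other laws, $-\Phi'$ is Naudts' escort weight \cite{naudts}, and it generally returns a different value. The discrepancy is recorded by one number.

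\begin{definition}[Calibration index]
The index of a growth law and its dilated partition function are
\begin{equation}
\Delta=-\int_0^\infty\big[\Phi'(v_1(x))+\Phi(v_1(x))\big]\dd x,\qquad F(t)=\int_0^\infty\Phi(t\,v_1(x))\dd x,\quad 0<t\le1 .
\end{equation}
\end{definition}

\begin{lemma}[Properties of the index]\label{lem:index}
Let $\Phi$ be a growth law and let $\ell=-\Phi/\Phi'$ on $J$.
\begin{enumerate}[label=\bfseries\Roman*.]
\item $\Delta=\alpha\int v_1\Phi'(v_1)\dd x$. Hence $\Delta\ge0$ if and only if the mean of $x^\alpha$ under the weight $-\Phi'(v_\sigma)$ is at most $\sigma^\alpha$.
\item The equation
\begin{equation}\label{eq:theta}
\int_0^1F(y^\theta)\dd y=F(1)
\end{equation}
has a root $\theta>0$ if and only if $\Delta>0$. That root is unique, and $\theta<\alpha$.
\item If $\ell$ is concave, then $\Delta\ge0$. If $\ell$ is convex and $\ell'(0)<\alpha$, then $\Delta\le0$. In both cases $\Delta=0$ exactly when $\ell$ is affine on $(-1/\alpha,v_+)$, that is, when $W$ is a coupled stretched exponential.
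\end{enumerate}
\end{lemma}
\begin{proof}
See Methods subsection \emph{The calibration index}.
\end{proof}

For $\theta\ge0$, define the averaged Boltzmann factor
\begin{equation}\label{eq:K}
K_\theta(v)=\int_0^1\Phi(y^\theta v)\dd y ,\qquad v\in J.
\end{equation}
It is positive, $C^2$, strictly decreasing and strictly convex. It satisfies $K_0=\Phi$ and $K_\theta+\theta vK_\theta'=\Phi$. The next subsection shows that the axioms leave no weights other than the derivatives of these functions.

\subsection*{Physical axioms and the theorem for entropy}

\begin{definition}[Weights and calibration]
A \emph{Hamiltonian} is a measurable function $v$ with values in $(v_-,\infty]$ whose partition function $Z(v)=\int\Phi(v)\dd x$ is positive and finite. Its \emph{canonical state} is $f_v=\Phi(v)/Z(v)$.

A \emph{weight} is any function $\omega(v,Z)>0$ on $J\times(0,\infty)$ that is Borel in $v$. It is set to zero for $v\ge v_+$. The mean of an observable $A$ is
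\begin{equation}
\langle A\rangle_v=\frac{\int_{f_v>0}A\,\omega(v,Z(v))\dd x}{\int_{f_v>0}\omega(v,Z(v))\dd x}.
\end{equation}
A Hamiltonian is \emph{calibrated} if $\langle v\rangle_v=0$, with both integrals absolutely convergent. A state is \emph{admissible} if it is the canonical state of a calibrated Hamiltonian.
\end{definition}

Every escort weight $g(f(x))$ is included, by taking $\omega(v,Z)=g(\Phi(v)/Z)$. Multiplying $\omega$ by a positive function of $Z$ changes no mean, and such weights are identified. A uniform state is always admissible: take $v=0$ on its support and $v=\infty$ elsewhere.

\begin{axioms}
A \emph{calibrated entropy} consists of a weight $\omega$ and a real function $S$ on the admissible states, with the following properties.
\begin{enumerate}[label=\alph*)]
\item \textbf{Counting.} A uniform state of volume $V$ has $S=\E(V)$. In particular, $H=N$ when $V=W(N)$.
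\item \textbf{No nonlinear degrees of freedom.} For calibrated $v$, the value $S(f_v)$ depends only on $Z(v)$.
\item \textbf{Maximum entropy.} If $u$ and $v$ are calibrated, $\langle v\rangle_u=0$ and $f_u\ne f_v$, then $S(f_u)<S(f_v)$.
\item \textbf{Informational scale.} Every $v_\sigma$ is calibrated. Equivalently, $\langle x^\alpha\rangle_{v_\sigma}=\sigma^\alpha$.
\end{enumerate}
\end{axioms}

Axioms a), b) and d) correspond to the definition of entropy, the required entropy solution and the calibrated moment of \cite{nelson26}. Axiom c) is Jaynes' principle: the canonical state is the only maximizer among states with its mean energy. No continuity, concavity, composition rule or trace form is imposed on $S$.

\begin{theorem}[Existence and uniqueness of the calibrated entropy]\label{th:main}
Let $\Phi$ be a growth law. If $\Delta<0$, assume that its continuation is not power-bounded. Put $\theta=0$ if $\Delta=0$, and let $\theta$ be the positive root of \eqref{eq:theta} if $\Delta>0$. In these two cases write $\Gamma(v)=-vK_\theta'(v)$. A calibrated entropy exists if and only if
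\begin{enumerate}[(i)]
\item either $\Delta=0$, or $\Delta>0$ and $v_+=\infty$; and
\item for some real $\rho$, the function $\Gamma/\Phi^\rho$ is nondecreasing on $J$ and strictly increasing on at least one side of $0$.
\end{enumerate}
It is then unique, and is given by
\begin{equation}\label{eq:solution}
\omega=-K_\theta',\qquad S(f)=\E\big(V(f)\big),
\end{equation}
where the effective volume $V(f)$ is the only root $V$ of
\begin{equation}\label{eq:volume}
\int_{f>0}\Gamma\big(\Phi^{-1}(Vf(x))\big)\dd x=0 .
\end{equation}
A state is admissible whenever this integral converges absolutely for all $V>0$; this includes every finite distribution. Condition (ii) holds whenever $-v\Phi'(v)/\Phi(v)$ is strictly increasing.
\end{theorem}
\begin{proof}
See Methods subsections \emph{Uniqueness and necessity} and \emph{Existence and maximization}.
\end{proof}

Condition (i) says that the scale can be measured. Condition (ii) says that no state receives two effective volumes. The solution of \eqref{eq:volume} is an implicit mean of the kind introduced by Dar\'oczy \cite{daroczy}. It scales as a volume, so that dilating a state by $\lambda$ multiplies $V$ by $\lambda$.

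\subsection*{Properties of the unique entropy}

Whenever the calibrated entropy exists, the maximum in axiom c) also holds under an inequality constraint, and the loss of volume is known exactly. Here $K=K_\theta$ and $\omega=-K'$ are set to zero on $[v_+,\infty]$, and products with $\omega(u)$ are zero where $f_u=0$.

\begin{theorem}[Global maximum and its deficit]\label{th:max}
Assume (i) and (ii). If $u$ and $v$ are calibrated, then
\begin{equation}\label{eq:deficit}
V(f_v)-V(f_u)+\int\omega(u)\,v\dd x=\int\big[K(v)-K(u)+\omega(u)(v-u)\big]\dd x\ \ge0 ,
\end{equation}
and the right side vanishes only if $f_u=f_v$. In particular, every admissible state $f_u$ satisfies
\begin{equation}\label{eq:moment}
V(f_u)\le F(1)\,\langle x^\alpha\rangle_u^{1/\alpha},
\end{equation}
with equality exactly for the states $f_{v_\sigma}$.
\end{theorem}
\begin{proof}
See Methods subsection \emph{Existence and maximization}.
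\end{proof}

For $\theta=0$, the integrand in \eqref{eq:deficit} is the Bregman expression underlying the escort divergence of \cite{aom,kht19}. For the law \eqref{eq:coupledlaw}, maximization under an escort constraint is known \cite{bercher,wz}. The new statement for that law is uniqueness.

\begin{corollary}[Uniqueness of the coupled entropy]\label{cor:coupled}
Consider the coupled stretched exponential law in $n$ dimensions, with $\kappa>-\alpha/(\alpha+n)$, and put $\iota=1+\alpha\kappa/(\alpha+n\kappa)$. The only calibrated entropy has weights proportional to $f^\iota$ and
\begin{equation}
S(f)=\frac1\kappa\left(\frac{1}{\int f^\iota\dd x}-1\right),
\end{equation}
with the Shannon entropy at $\kappa=0$.
\end{corollary}
\begin{proof}
Let $n=1$. Since $\ell=1+kv$ is affine, $\Delta=0$. The function $-v\Phi'/\Phi=v/(1+kv)$ is strictly increasing. Theorem~\ref{th:main} therefore applies, with $\omega=-\Phi'=\Phi^\iota$. For $k\ne0$ we have $\Gamma(\Phi^{-1}(y))=(y-y^\iota)/k$, so \eqref{eq:volume} gives $V^k=1/\int f^\iota$. Also $W(1)^k=1+\kappa/\alpha$, which gives $\E(V)=(V^k-1)/\kappa$. For $k=0$ we have $\Gamma(\Phi^{-1}(y))=-y\ln y$ and $\E(V)=\ln V$.

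The proof of Theorem~\ref{th:main} uses only the volumes of level sets, so it applies on $\mathbb R^n$. If $r$ is a norm there, the enclosed volume is proportional to $N=(r^\alpha/n)^{n/\alpha}$. With $\alpha'=\alpha/n$,
\[
\Big(1+\kappa\frac{r^\alpha}{\alpha}\Big)^{\frac{\alpha+n\kappa}{\alpha\kappa}}=\Big(1+\kappa\frac{N^{\alpha'}}{\alpha'}\Big)^{\frac{\alpha'+\kappa}{\alpha'\kappa}}.
\]
The $n$-dimensional case is thus the one-dimensional case with $\alpha'$ in place of $\alpha$.
\end{proof}

\begin{remark}
Axiom d) cannot be dropped. For the law \eqref{eq:coupledlaw} with $0<k<1$, the value $\theta=k/(1-k)$ gives $K_\theta=\Phi^{1-k}$ and $\omega\propto\Phi$. The existence proof shows that this weight satisfies a)--c). It yields ordinary averages and the R\'enyi order $2-\iota$.
\end{remark}

The coupled laws lie on the boundary of a much larger set of laws that can be calibrated.

\begin{corollary}[Laws with concave $\ell$]
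If $v_+=\infty$ and $\ell=-\Phi/\Phi'$ is concave, there is exactly one calibrated entropy.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:index} gives $\Delta\ge0$. Concavity gives $\ell-v\ell'\ge\ell(0)=1$, so $v/\ell$ is strictly increasing.
\end{proof}

One family shows all three signs of $\Delta$. Use $s=-\ln\Phi$ as the variable, so that $\ell=\mathrm dv/\mathrm ds$. Take $\beta>0$ and $k,\ k+b/\beta\in(0,\alpha)$, and set
\[
\frac{\mathrm dv}{\mathrm ds}=e^{ks}\Big(1+\frac s\beta\Big)^{b}\quad(s\ge0),\qquad \frac{\mathrm dv}{\mathrm ds}=e^{(k+b/\beta)s}\quad(s\le0),\qquad v(0)=0 .
\]
Then $v_-$ is finite, $v_+=\infty$, and $\mathrm d\ell/\mathrm dv=k+b/(\beta+\max(s,0))$. For $b>0$, the function $\ell$ is concave and there is a unique calibrated entropy, with $\theta>0$. For $b=0$ it is the coupled entropy. For $b<0$, the function $\ell$ is convex and no calibrated entropy exists.

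The first three Shannon--Khinchin properties follow from the axioms.

\begin{corollary}[Finite distributions]
Assume (i) and (ii). On finite distributions, $H=(\alpha S)^{1/\alpha}$ is nonnegative, continuous, unchanged by empty states, and maximal only at the uniform distribution.
\end{corollary}
\begin{proof}
Empty states do not enter \eqref{eq:volume}. Let there be $M$ states, and apply Theorem~\ref{th:max} with $v=0$ on all of them. This gives $V\le M$, with equality only for the uniform distribution. At the root of \eqref{eq:volume} some $Vp_i\ge1$, so $V\ge1$ and $S\ge\E(1)=0$.

Next, $\Gamma(v)\to0$ as $v\uparrow v_+$. If $v_+<\infty$, this is part of Definition~\ref{def:law}. If $v_+=\infty$, it follows from $0\le\Gamma(v)\le2[K(v/2)-K(v)]$ for $v>0$. The left side of \eqref{eq:volume} is therefore jointly continuous in $(V,\mathbf p)$. Its unique root in $[1,M]$ is then continuous in $\mathbf p$.
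\end{proof}

\subsection*{Universality}

Write $H_M$ for the value of $H$ on $M$ equally likely states. In the notation of \cite{nelson26}, the Hanel--Thurner exponents $(\tilde c,d)$ are defined by
\begin{equation}\label{eq:ht}
\lim_{M\to\infty}\frac{H_{\lambda M}}{H_M}=\lambda^{\tilde c},\qquad
\lim_{M\to\infty}\frac{H_{M^{1+a}}}{H_M}\,M^{-a\tilde c}=(1+a)^d .
\end{equation}
The classes are $0<\tilde c<1$ with $d\in\mathbb R$, and $\tilde c=0$ with $d\ge0$ \cite{ht}.

\begin{lemma}[Classes of the coupled entropy]\label{lem:classes}
In $n$ dimensions the coupled entropy has class $(\kappa/(\alpha+n\kappa),0)$ if $\kappa>0$, class $(0,1/\alpha)$ if $\kappa=0$, and class $(0,0)$ if $\kappa<0$.
\end{lemma}
\begin{proof}
We have $H_M^\alpha=(\alpha/\kappa)(M^{\iota-1}-1)$. For $\kappa>0$, this makes $H_M$ asymptotic to a constant times $M^{\kappa/(\alpha+n\kappa)}$, so the second limit in \eqref{eq:ht} is $1$. For $\kappa=0$, $H_M=(\alpha\ln M)^{1/\alpha}$. For $\kappa<0$, $H_M$ tends to a positive constant.
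\end{proof}

This corrects the value $d=1/\alpha$ stated in \cite{nelson26} for $\kappa>0$. The coupled entropy occupies only the two axes of the $(\tilde c,d)$ plane. Calibrated entropies fill the rest.

\begin{theorem}[Calibration in every class]\label{th:univ}
Let $\alpha>0$. Let $h(s)$ be a $C^2$ function for large $s$, with $h'>0$ and
\begin{equation}\label{eq:target}
-1<\liminf_{s\to\infty}\frac{h''}{h'}\le\limsup_{s\to\infty}\frac{h''}{h'}<\alpha .
\end{equation}
There is a growth law with exactly one informational scale and exactly one calibrated entropy, for which
\begin{equation}
H_M^\alpha=C\,h(\ln M)+C'\qquad\text{for all large }M,
\end{equation}
with constants $C>0$ and $C'$. Consequently, for every $\alpha$, each Hanel--Thurner class contains a calibrated entropy.
\end{theorem}
\begin{proof}
The construction is in Methods subsection \emph{Construction of the universality classes}. For a class other than $(0,0)$, take $h(s)=e^{\alpha\tilde cs}s^{\alpha d}$. Then $h''/h'\to\alpha\tilde c$, and $H_M\sim C^{1/\alpha}M^{\tilde c}(\ln M)^d$. The class $(0,0)$ is covered by Lemma~\ref{lem:classes}.
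\end{proof}

Further factors $(\ln s)^{d_2}(\ln\ln s)^{d_3}\cdots$, finitely many, do not change the limit of $h''/h'$. The corresponding refined classes of \cite{kht18} are therefore covered. So are log-normal growth, with $h=e^{\alpha\sqrt{2s}}$, factorial growth, with $h=(s/\ln s)^\alpha$, and doubly exponential growth, with $h=(\ln s)^\alpha$. In each of these three cases $h''/h'\to0$.

\section*{Discussion}

Calibration determines an entropy well beyond the family for which it was proposed. The axioms act in sequence:
\begin{enumerate}
\item Maximization and dependence on the partition function alone force the weight to be $-K'$, for a convex solution of $K+\theta vK'=\Phi$.
\item The informational scale fixes $\theta$, or shows that no value is possible.
\item Counting converts the effective volume into degrees of freedom.
\end{enumerate}
The independent-equals weights $f^\iota$ and the coupled entropy are outputs of this argument. The coupled stretched exponentials also acquire a new description: among laws with concave $\ell$, they are exactly those on the threshold $\Delta=0$.

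The scope of the result should be kept in view. The axioms are not a subset of Nelson's, since b) and c) range over all calibrated Hamiltonians. The weight of a microstate is assumed to depend only on its energy and on the partition function. Composability is not claimed outside the coupled family. Theorem~\ref{th:univ} supplies a calibrated law in each class; by Theorem~\ref{th:main}, other laws in the same class can fail to have a calibrated entropy.

The continuation of $\Phi$ below $-1/\alpha$ is part of the data. It enters condition (ii) and the entropy of sharply peaked states, but it does not affect $\Delta$, $\theta$, or the entropy of the standard canonical states. One case is left undecided, namely $\Delta<0$ with a power-bounded continuation, where the proof does not exclude negative $\theta$.

\section*{Methods}

\subsection*{The calibration index}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
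Write $w=-\Phi'(v_1(x))$ and $\varphi=\Phi(v_1(x))$.

\textbf{I.} The function $\varphi$ is nonincreasing and integrable, so $x\varphi\to0$ at both ends of the half-line. Integration by parts, as in the classical equipartition theorem, gives
\begin{equation}\label{eq:parts}
F(1)=-\int x\varphi'\dd x=\int w\,x^\alpha\dd x=\int w\,(1+\alpha v_1)\dd x .
\end{equation}
Since $w$ is bounded, it is integrable as well. Hence $\Delta=\int w\dd x-F(1)=-\alpha\int wv_1\dd x$.

\textbf{II.} Convexity gives $\Phi(tv)\ge\Phi(v)+(t-1)v\Phi'(v)$, strictly if $t\neq1$ and $v\in J\setminus\{0\}$. Integrating along $v_1$ gives
\begin{equation}\label{eq:tangent}
F(t)>F(1)+(t-1)\Delta/\alpha .
\end{equation}
This holds for $0<t<1$. If $v_-=-\infty$, it also holds for $t>1$, with $F$ defined by the same integral. If $\Delta\le0$, then $F>F(1)$ on $(0,1)$, and \eqref{eq:theta} has no positive root.

Let $\Delta>0$. The substitution $z=t^{1/\alpha}x$ gives
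\[
t^{1/\alpha}F(t)=\int_0^\infty\Phi\Big(\frac{z^\alpha-t}{\alpha}\Big)\dd z .
\]
For $0<t\le1$ this lies between the positive constants $\int\Phi(z^\alpha/\alpha)\dd z$ and $F(1)$. So $F$ is finite and strictly convex on $(0,1]$, and is of exact order $t^{-1/\alpha}$ near $0$. By monotone convergence of difference quotients, its left derivative at $1$ is $\Delta/\alpha>0$. Hence there is $t_0\in(0,1)$ with $F>F(1)$ on $(0,t_0)$ and $F<F(1)$ on $(t_0,1)$.

With $a=1/\theta$, equation \eqref{eq:theta} is equivalent to
\[
I(a):=\int_0^1\big[F(t)-F(1)\big]\Big(\frac t{t_0}\Big)^{a}\frac{\mathrm dt}{t}=0 .
\]
For $a\le1/\alpha$, $I(a)=+\infty$. For $a>1/\alpha$, it is finite and continuous. It is strictly decreasing, because the integrand decreases with $a$ on both sides of $t_0$. It tends to $+\infty$ as $a\downarrow1/\alpha$ and to $-\infty$ as $a\to\infty$. It therefore has exactly one zero.

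\textbf{III.} Put $k=\ell'(0)$. If $\ell$ is concave, then $\ell(v)\le1+kv$, and $\ell(-1/\alpha)>0$ forces $k<\alpha$. Since $\varphi=\ell(v_1)w$ where $\varphi>0$, we get $F(1)\le\int w(1+kv_1)\dd x$. Comparison with \eqref{eq:parts} gives $(\alpha-k)\int wv_1\dd x\le0$, that is, $\Delta\ge0$. Equality holds exactly when $\ell=1+kv$ on $(-1/\alpha,v_+)$, and this integrates to \eqref{eq:coupledlaw}. For convex $\ell$ with $k<\alpha$, the inequalities are reversed.
\end{proof}

\subsection*{Uniqueness and necessity}

Let $(S,\omega)$ be a calibrated entropy. Axioms a) and b) give
\begin{equation}\label{eq:SZ}
S(f_v)=\E(Z(v))\qquad\text{for every calibrated }v .
\end{equation}
It remains to determine the weight. Fix $Z>0$. In this subsection write $\omega(v)=\omega(v,Z)$ and $\Gamma(v)=v\omega(v)$, both zero on $[v_+,\infty]$. Since $Z(v_\sigma)=\sigma F(1)$ takes every positive value, axiom d) gives
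\begin{equation}\label{eq:d}
\int|\Gamma(v_1)|\dd x<\infty,\qquad\int\Gamma(v_1)\dd x=0 .
\end{equation}
The plan is to extract a convex function from an optimality condition, in the spirit of Savage's characterization of scoring rules \cite{savage}.

\medskip\noindent\textbf{Step 1: separation.}
For $u\in J\cup\{\infty\}$ and $v\in(v_-,\infty)$, put
\[
\xi(u,v)=\big(\Gamma(u),\ \Gamma(v),\ \Phi(v)-\Phi(u),\ \omega(u)v\big)\in\mathbb R^4 .
\]
The convex cone generated by these vectors is not all of $\mathbb R^4$. Suppose it were, and fix $v^{(1)}\in J\setminus\{0\}$ and $u^{(1)}=0$. The cone would contain $-\xi(u^{(1)},v^{(1)})$. This gives a finite relation $\sum_im_i\,\xi(u^{(i)},v^{(i)})=0$, with all $m_i>0$, that includes this first pair.

Take disjoint cells of volumes $\lambda m_i$. Let $u$ and $v$ equal $u^{(i)}$ and $v^{(i)}$ on the $i$th cell, and $\infty$ elsewhere. The third coordinate of the relation gives $Z(u)=Z(v)>0$, and $\lambda$ can be chosen to make this value $Z$. The first two coordinates then say that $u$ and $v$ are calibrated. The fourth says that $\langle v\rangle_u=0$. The states $f_u$ and $f_v$ differ on the first cell, yet they have equal entropy by \eqref{eq:SZ}. This contradicts axiom c).

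A convex cone in $\mathbb R^4$ other than the whole space lies in a closed half-space through the origin. So there are constants $A,B,C,D$, not all zero, such that for all these pairs
\[
B\,\Gamma(u)+C\,\Gamma(v)+D\,[\Phi(v)-\Phi(u)]+A\,\omega(u)v\ge0 .
\]
Taking $u=v\in J$, with both signs, gives $A+B+C=0$. Define $K=D\Phi+C\Gamma$ on $(v_-,\infty)$. The cases $u\in J$ and $u=\infty$ become
\begin{equation}\label{eq:support}
K(v)\ge K(u)-A\,\omega(u)(v-u),\qquad K(v)\ge0\qquad(u\in J,\ v>v_-).
\end{equation}

\medskip\noindent\textbf{Step 2: signs of the constants.}
By \eqref{eq:d}, $K(v_1)$ is integrable, so $\liminf_{v\to\infty}K(v)=0$. Suppose $A\le0$. Then \eqref{eq:support} gives $K(v)\ge K(u)$ for $v>u$, so $K=0$ on $J$. It follows in turn that $A=0$, $D=K(0)=0$, $C=0$ and $B=0$, which is excluded.

Hence $A>0$. By \eqref{eq:support}, $K$ is strictly decreasing on $J$, so $D=K(0)>0$. Replace $K$ by $K/D$ and $\omega$ by $(A/D)\omega$. Then \eqref{eq:support} holds with $A=1$, and
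\begin{equation}\label{eq:KG}
K=\Phi+\theta\,\Gamma\quad\text{for some real }\theta,\qquad \int K(v_1)\dd x=F(1).
\end{equation}
Now $K$ has a supporting line at each point of $J$. It is therefore convex and continuous there, and $\omega$ is nonincreasing.

\medskip\noindent\textbf{Step 3: the case $\theta=0$.}
Here $K=\Phi$ is differentiable, so $\omega=-\Phi'$. By \eqref{eq:d} and Lemma~\ref{lem:index}, $\Delta=0$.

\medskip\noindent\textbf{Step 4: the differential equation.}
Let $\theta\ne0$ and $a=1/\theta$. Then $\omega=(K-\Phi)/(\theta v)$ is continuous on $J\setminus\{0\}$. A convex function is differentiable where a selection of its subgradients is continuous. So $K'=-\omega$ and $K+\theta vK'=\Phi$ on $J\setminus\{0\}$. Equivalently,
\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\big[t^aK(tv)\big]=a\,t^{a-1}\Phi(tv)\qquad(t>0,\ tv\in J\setminus\{0\}).
\end{equation}

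\medskip\noindent\textbf{Step 5: the case $\theta>0$.}
Since $K$ is bounded near $0$, integrating \eqref{eq:ode} over $(0,1)$ gives $K=K_\theta$ on $J$. This function is differentiable at $0$ too, so $\omega=-K_\theta'$ throughout $J$.

Suppose $v_+<\infty$. Taking $v=v_+$ in \eqref{eq:support} gives $K(u)\le\omega(u)(v_+-u)$, which tends to $0$ as $u\uparrow v_+$. But $K_\theta(u)\ge\int_0^1\Phi(y^\theta v_+)\dd y>0$. Hence $v_+=\infty$. By Tonelli's theorem, the second equation in \eqref{eq:KG} is now \eqref{eq:theta}. Lemma~\ref{lem:index} shows that $\Delta>0$ and that $\theta$ is its unique root.

\medskip\noindent\textbf{Step 6: the case $\theta<0$ is impossible.}
Put $p=-a>0$. For $v\in J\setminus\{0\}$ and $T>1$ with $Tv\in J$, integrating \eqref{eq:ode} over $(1,T)$ gives
\begin{equation}\label{eq:neg}
K(v)=T^{-p}K(Tv)+p\int_1^T\Phi(tv)\,t^{-p-1}\dd t .
\end{equation}
For $v<0$ we have $\theta\Gamma(Tv)>0$, so $\Phi(Tv)<K(Tv)\le T^pK(v)$. Since $\Phi\to\infty$ at $v_-$, this forces $v_-=-\infty$ and a power-bounded continuation. The hypothesis of Theorem~\ref{th:main} then gives $\Delta\ge0$.

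Drop the nonnegative first term of \eqref{eq:neg} and let $T$ increase to its upper limit. This gives $K(v)\ge p\int_1^\infty\Phi(tv)t^{-p-1}\dd t$, an inequality that is trivial at $v=0$ and for $v\ge v_+$. Integrating along $v_1$ and using \eqref{eq:tangent},
\[
F(1)\ge p\int_1^\infty F(t)\,t^{-p-1}\dd t>F(1),
\]
a contradiction.

Steps 3--6 prove (i). They also show that $\omega(\cdot,Z)$ is a multiple of $-K_\theta'$, with the same $\theta$ for every $Z$. A state $f$ with partition function $V$ has Hamiltonian $\Phi^{-1}(Vf)$ on its support, and \eqref{eq:volume} says that this Hamiltonian is calibrated. With \eqref{eq:SZ}, this proves \eqref{eq:solution} and uniqueness.

\medskip\noindent\textbf{Step 7: necessity of (ii).}
Let $\gamma(s)=\Gamma(\Phi^{-1}(e^{-s}))$. This is a $C^1$ function on $\mathbb R$ with the sign of $s$. Fix $s_1<0<s_2$ and put
\[
Q(\tau)=\frac{\gamma(s_2+\tau)}{|\gamma(s_1+\tau)|},\qquad -s_2<\tau<-s_1 .
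\]
On two cells of volumes $m_1$ and $m_2$, the Boltzmann factors $e^{-s_1-\tau}$ and $e^{-s_2-\tau}$ define a state that does not depend on $\tau$. The Hamiltonian is calibrated exactly when $Q(\tau)=m_1/m_2$. Different values of $\tau$ give different partition functions, so \eqref{eq:SZ} makes $Q$ injective.

Since $Q$ is continuous and positive, and tends to $0$ at the left endpoint, it is strictly increasing. Its logarithmic derivative at $\tau=0$ gives $(\gamma'/\gamma)(s_2)\ge(\gamma'/\gamma)(s_1)$. Hence there is a real $\rho$ with
\[
\sup_{s<0}\gamma'/\gamma\ \le\ -\rho\ \le\ \inf_{s>0}\gamma'/\gamma .
\]
The function $\Gamma/\Phi^\rho=\gamma(s)e^{\rho s}$ is then nondecreasing. If it were constant near some $s_1<0$ and also near some $s_2>0$, then $Q$ would be constant near $0$. This proves (ii). \qed

\subsection*{Existence and maximization}

Assume (i) and (ii). Put $K=K_\theta$, $\omega=-K'$ and $R=\Gamma/\Phi^\rho$, so that $K=\Phi+\theta\Gamma$.

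If $u$ is a Hamiltonian and $\Gamma(u)$ is integrable, then so is $\omega(u)$. Indeed, for small $\delta>0$ we have $\omega\le|\Gamma|/\delta$ where $|u|\ge\delta$, while $\{|u|<\delta\}$ has finite volume and $\omega$ is bounded on it. Calibration therefore means only that $\Gamma(u)$ is integrable with integral zero.

\medskip\noindent\textbf{The effective volume is well defined.}
Suppose that $u$ and $u'$ are calibrated and $\Phi(u')=z\Phi(u)$ with $z>1$. Then $u'<u$ on their common support, and there
\[
0=\int\Gamma(u')=z^\rho\int\Phi(u)^\rho R(u')\le z^\rho\int\Phi(u)^\rho R(u)=0 .
\]
So $R(u')=R(u)$ almost everywhere on the support. If $u=0$ almost everywhere there, this fails because $R(u')<0$. Otherwise $u$ takes both signs on sets of positive volume, and strict monotonicity on one side gives $R(u')<R(u)$ on one of those sets. Hence \eqref{eq:volume} has at most one root.

Suppose the integral in \eqref{eq:volume} converges absolutely for all $V$. Divided by $V^\rho$, it equals $\int_{f>0}f^\rho R(\Phi^{-1}(Vf))\dd x$. This is nonincreasing in $V$, and continuous by dominated convergence. By monotone convergence it is positive for small $V$ and negative for large $V$, so a root exists.

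\medskip\noindent\textbf{Axioms a), b) and d).}
Definition \eqref{eq:solution} now gives $S(f_v)=\E(Z(v))$ for calibrated $v$. This proves a) and b). If $\Delta=0$, axiom d) is part I of Lemma~\ref{lem:index}. If $\Delta>0$, equation \eqref{eq:theta} gives $\int K(v_1)=\int\Phi(v_1)$. Then $\Gamma(v_1)=[K(v_1)-\Phi(v_1)]/\theta$ is integrable with integral zero, and dilation gives the same for every $v_\sigma$.

\medskip\noindent\textbf{Theorem~\ref{th:max} and axiom c).}
For calibrated $u$ we have $\int\omega(u)u=0$ and $\int K(u)=Z(u)=V(f_u)$, and likewise for $v$. This gives the identity in \eqref{eq:deficit}, where both sides may be $+\infty$.

The function $K$, extended by zero, is convex on $(v_-,\infty)$ and strictly convex on $J$. Where $u\in J$, the integrand is nonnegative and vanishes only if $v=u$. Where $u\ge v_+$, it equals $K(v)\ge0$ and vanishes only if $v\ge v_+$. So the integral vanishes only if $\Phi(u)=\Phi(v)$ almost everywhere.

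If $\langle v\rangle_u\le0$ and $f_u\ne f_v$, it follows that $V(f_u)<V(f_v)$. This proves c). Inequality \eqref{eq:moment} is the case $v=v_\sigma$ with $\sigma^\alpha=\langle x^\alpha\rangle_u$, and is trivial if that mean is infinite.

\medskip\noindent\textbf{The sufficient condition for (ii).}
Let $\eta=-v\Phi'/\Phi$ be strictly increasing, and take $\rho=1$. If $\theta=0$, then $R=\eta$. If $\theta>0$, then
\[
1+\theta R(v)=\int_0^1\frac{\Phi(y^\theta v)}{\Phi(v)}\dd y,\qquad
\frac{\partial}{\partial v}\ln\frac{\Phi(tv)}{\Phi(v)}=\frac{\eta(v)-\eta(tv)}{v}>0\quad(0<t<1,\ v\ne0).
\]
In both cases $R$ is strictly increasing. This completes the proofs of Theorems~\ref{th:main} and~\ref{th:max}. \qed

\subsection*{Construction of the universality classes}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
The law will agree with a coupled law at low energy and follow $h$ at high energy. A small perturbation in between will restore $\Delta=0$.

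By \eqref{eq:target}, choose $k\in(0,\alpha)$ and $\delta\in(0,1)$ with $-1+\delta\le h''/h'\le k$ for large $s$. Choose $0<\tau_0<\min(1,k,\alpha-k)$. Let $\psi$ be a continuous function supported in $[0,1]$, not identically zero, with $0\le\psi\le1$. Put $s_*=-k^{-1}\ln(1-k/\alpha)$. For $|\tau|\le\tau_0$ and large $T$, define
\[
\mu(s)=\begin{cases}k+\tau\psi(s), & s\le T,\\ (h''/h')(s+s_*), & s\ge T+1,\end{cases}
\]
and interpolate linearly on $[T,T+1]$. Define $v(s)$ and $\Phi$ by
\[
v(0)=0,\qquad v'(s)=\exp\int_0^s\mu,\qquad \Phi(v(s))=e^{-s}.
\]

\medskip\noindent\textbf{This is a growth law.}
For $s\le0$ we have $v=(e^{ks}-1)/k$. So $v_-=-1/k<-1/\alpha$ and $\ln W(1)=s_*$. The function $\Phi$ is $C^2$, with $\Phi(0)=1$ and $\Phi'(0)=-1$. The quantity $-\Phi'=e^{-s}/v'$ has logarithmic derivative $-1-\mu\le-\delta$ in $s$. Hence $\Phi''>0$, and $\Phi'\to0$ at $v_+$. For $s\ge0$,
\begin{equation}\label{eq:dom}
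0\le v(s)\le e^{\tau_0}\,\frac{e^{ks}-1}{k}.
\end{equation}
Since $k<\alpha$, the integral $F(1)=\int_{-s_*}^\infty(1+\alpha v)^{1/\alpha}e^{-s}\dd s$ is finite.

The log-log slope of $1/W$ is $-(1+\alpha v)/v'$. The difference $1+\alpha v-v'$ vanishes at $s=0$ and has derivative $(\alpha-\mu)v'>0$. So the slope equals $-1$ only at $N=1$.

\medskip\noindent\textbf{The index can be made zero.}
Let $\Psi(v)=v(1+\alpha v)^{1/\alpha-1}$, which is strictly increasing for $v\ge0$. Part I of Lemma~\ref{lem:index} and a change of variable give
\[
\Delta(\tau,T)=-\alpha\int_{-s_*}^\infty\Psi(v(s))\,e^{-s}\dd s .
\]
The part with $s<0$ does not depend on $\tau$ or $T$. Consider first $T=\infty$, meaning $\mu=k+\tau\psi$ everywhere. At $\tau=0$ the law is \eqref{eq:coupledlaw}, so $\Delta(0,\infty)=0$. For $s\ge0$, $v(s)$ is nondecreasing in $\tau$, and strictly increasing for $s\ge1$. Therefore
\[
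\Delta(\tau_0,\infty)<0<\Delta(-\tau_0,\infty).
\]
The bound \eqref{eq:dom} dominates the integrand by a multiple of $e^{-(1-k/\alpha)s}$. So these two inequalities persist for some large finite $T$, and $\Delta(\cdot,T)$ is continuous. Choose $\tau$ with $\Delta(\tau,T)=0$.

\medskip\noindent\textbf{Condition (ii) holds.}
Take $\rho=1+k$. Since $\theta=0$, we have $R=ve^{ks}/v'$, and for $s\ne0$,
\[
(\ln|R|)'=\frac{v'}{v}+k-\mu .
\]
For $s<0$, this equals $v'/v<0$ and $R$ is negative, so $R$ is strictly increasing. For $s\ge1$, it is positive because $\mu\le k$. For $0<s<1$, we have $\mu>0$, so $v$ is convex and $v'/v\ge1/s>\tau_0\ge\mu-k$. Thus $R$ is strictly increasing on both sides of $0$. Theorem~\ref{th:main} gives exactly one calibrated entropy.

\medskip\noindent\textbf{The asymptotics.}
For $s\ge T+1$, the functions $v(s)$ and $h(s+s_*)$ have the same ratio of second to first derivative, and both are increasing. So one is an increasing affine function of the other. Finally, axiom a) gives $H_M^\alpha=1+\alpha v(\ln M-s_*)$, which equals $C\,h(\ln M)+C'$ for large $M$.
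\end{proof}

\end{document}
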